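# A computer-free proof of the Lu–Peng bounds for monochromatic four-term progressions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a colouring $f:\mathbb Z_n\to\{\pm1\}$, let $M(f)$ be the proportion of pairs $(x,d)\in\mathbb Z_n^2$ for which $x,x+d,x+2d,x+3d$ have the same colour. Put $m_4(\mathbb Z_n)=\min_f M(f)$. A random colouring gives $1/8+o(1)$.

For primes $p$, Cameron, Cilleruelo and Serra [2] proved $m_4(\mathbb Z_p)\ge 2/33-o(1)$. Wolf [8] raised this to $1/16-o(1)$ and, building on a construction of Gowers [4], showed that random colourings are not optimal. The best previous bounds I know of are the main theorem of Lu and Peng [6, Theorem 1].

**Theorem.** *For all sufficiently large primes $p$,*
$$\frac7{96}\le m_4(\mathbb Z_p)\le\frac{17}{150}+o(1).$$

Both halves of their proof rest on computation.

- The lower bound needs an exhaustive search showing that each of the $2^{74}$ colourings of $\{1,\dots,74\}$ contains at least 27 five-term progressions with certain colour patterns.
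- The upper bound needs a lattice-point estimate derived from Pick's theorem, and eight computed pattern counts for each odd residue modulo 20.

I know of no later proof. The related lower bound of Rué and Spiegel [7] over $\mathbb F_5^n$ is also computer-assisted.

**What is new.** This paper gives a self-contained proof of the whole theorem, with no search and no tables.

- The upper bound follows from a parity argument and a one-line count in $\mathbb Z_5$. It holds for all moduli, including even ones, where [6] obtains only $8543/72600$.
- The lower bound has a new proof, using elementary Fourier analysis, Cauchy–Schwarz and the spectral theorem for matrices.
- Two short additions (Section 8) improve the constants to $3/40$ and $1/9$.

Lu and Peng also prove lower bounds for composite moduli, which I do not reprove. My lower bound needs a much larger threshold for $p$ than theirs.

**Notation.** We work on $\mathbb Z_p$ with $p\ge5$, or on $\mathbb T=\mathbb R/\mathbb Z$, with the uniform probability measure. We write $\|\cdot\|$ for the $L^2$ norm, $e(\theta)=e^{2\pi i\theta}$ and $t^+=\max(t,0)$. Fourier coefficients are normalised so that $\sum|\hat f|^2=\|f\|^2$. Let $x_i=x+id$ with $x,d$ independent and uniform, and put
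$$\Lambda(f_0,f_1,f_2,f_3)=\mathbb E\prod_{i=0}^3f_i(x_i),\qquad \Lambda(f)=\Lambda(f,f,f,f).$$
Any two of $x_0,\dots,x_4$ are independent and uniform. So if $f$ is a colouring with mean $\mu$, expanding $\prod\frac{1+f(x_i)}2+\prod\frac{1-f(x_i)}2$ gives
$$M(f)=\tfrac18\bigl(1+6\mu^2+\Lambda(f)\bigr).\tag{1}$$
This is a form of the parity identity used in [2, 8].

## 2. The upper bound

**Proposition 1.** *Let $q$ be odd and $h:\mathbb Z_q\to\{\pm1\}$. Then $m_4(\mathbb Z_n)\le\frac18\bigl(1+\frac13\Lambda(h)\bigr)+o(1)$ as $n\to\infty$.*

*Proof.* Let $\sigma(m)=(-1)^{\binom m2}$. Then
$$\sigma(m+2)=-\sigma(m),\qquad \sigma(m+c)=(-1)^{mc}\sigma(m)\sigma(c).$$
By the first identity, the product of $\sigma$ over any four-term progression is $1$.

Colour $\mathbb T$ by $\Phi(\theta)=(\sigma h)(\lfloor4q\theta\rfloor)$, and colour $x\in\mathbb Z_n$ by $\Phi(x/n)$. The monochromatic proportion in $\mathbb Z_n$ is a Riemann sum converging to $M(\Phi)$. Since $\Phi(\theta+\frac12)=-\Phi(\theta)$, the mean of $\Phi$ is zero. By (1), it suffices to show $\Lambda(\Phi)=\Lambda(h)/3$.

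Write $4qx=r+\alpha$ and $4qd=s+\beta$, with $r,s\in\mathbb Z_{4q}$ and $\alpha,\beta\in[0,1)$. Then $\lfloor4qx_i\rfloor=r+is+c_i$, where $c_i=\lfloor\alpha+i\beta\rfloor$. Fix $\alpha,\beta$. By the Chinese remainder theorem, the average over $r,s$ is the product of an average for $h$ and an average for $\sigma$. The latter is
$$\pm\,\mathbb E_{r,s}(-1)^{r\sum c_i+s\sum ic_i},$$
which vanishes unless $c_0+c_2$ and $c_1+c_3$ are both even.

The second differences $c_i-2c_{i+1}+c_{i+2}$ lie in $\{-1,0,1\}$, so they are even only when they vanish. This leaves $c=(0,0,0,0)$ and $c=(0,1,2,3)$. These occur on the triangles $\alpha+3\beta<1$ and $\alpha+3\beta\ge3$, each of area $1/6$. In both cases $r+is+c_i$ is a uniformly random progression, so the average is $\Lambda(h)$. ∎

Take $q=5$, and let $h$ be $-1$ at $2$ and $+1$ elsewhere. (Then $\sigma h$ is the block $B_{20}$ that Lu and Peng found by computer.) A progression with $d\ne0$ omits one uniformly distributed point of $\mathbb Z_5$, and its product is $+1$ exactly when it omits $2$. Hence
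$$\Lambda(h)=\tfrac15+\tfrac45\left(\tfrac15-\tfrac45\right)=-\tfrac7{25},\qquad \tfrac18\left(1-\tfrac7{75}\right)=\tfrac{17}{150}.$$
This proves the upper bound.

## 3. The lower bound

By (1), we must show $6\mu^2+\Lambda(f)\ge-\frac5{12}=-\frac38-\frac1{24}$. We split $f$ into a part with small Fourier coefficients and a part that lives on the circle, and bound each separately.

Call a real function $g$ on $\mathbb Z_p$ *uniform* if $\|g\|_\infty=O(1)$ and $\|\hat g\|_\infty=o(1)$. Strictly, this is a property of a sequence of functions as $p\to\infty$.

**Proposition 2.** *If $g$ is uniform, then $|\Lambda(g)|\le\|g\|^4/\sqrt8+o(1)$.*

**Proposition 3.** *If $F:\mathbb T\to[-1,1]$ is a trigonometric polynomial with mean $\mu$, then*
$$\Lambda(F)\ge-\tfrac38\|F\|^4-\tfrac14\mu^2-\gamma,\qquad\text{where }\gamma=\frac{2.3^2}{128}<\frac1{24}.$$

**Lemma 4.** *Let $0<\varepsilon<1$, let $p\ge p_0(\varepsilon)$ be prime, and let $f:\mathbb Z_p\to\{\pm1\}$. There are a trigonometric polynomial $F:\mathbb T\to[-1,1]$ with the same mean as $f$, and a function $g:\mathbb Z_p\to[-2,2]$, such that*
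$$\|\hat g\|_\infty\le\varepsilon,\qquad\|F\|^2+\|g\|^2\le1,\qquad\Lambda(f)=\Lambda(F)+\Lambda(g)+O(\varepsilon).$$

*Proof of the lower bound.* Apply Lemma 4 to an optimal colouring $f$, with $\varepsilon\to0$ slowly as $p\to\infty$. Since $1/\sqrt8<3/8$, the two propositions give
$$6\mu^2+\Lambda(f)\ge-\tfrac38\bigl(\|F\|^4+\|g\|^4\bigr)-\gamma-o(1)\ge-\tfrac38-\gamma-o(1).$$
For large $p$ this exceeds $-5/12$. ∎

It remains to prove the three statements.

## 4. Two basic estimates

A *kernel* is a real function of two variables, such as $(g\otimes h)(y,z)=g(y)h(z)$. For kernels $v,w$ put
$$Q(v,w)=\mathbb E\,v(x_0,x_2)w(x_1,x_3),\qquad\tau(v)=\mathbb E\,v(x_0,x_2)v(x_2,x_4).$$
Thus $\Lambda(g)=Q(g\otimes g,g\otimes g)$.

If each of $v,w$ is symmetric or antisymmetric, the reflection $x_i\mapsto x_{3-i}$ gives $|Q(v,w)|=|Q(w,v)|$. If both are symmetric or both are antisymmetric, the reflection $x_i\mapsto x_{4-i}$ gives
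$$Q(v,w)=\mathbb E\,\frac{v(x_0,x_2)+v(x_2,x_4)}2\,w(x_1,x_3),\quad\text{so}\quad Q(v,w)^2\le\frac{\|v\|^2+\tau(v)}2\,\|w\|^2.\tag{2}$$
This is an $L^2$ version of Wolf's idea [8] of extending a three-term progression at both ends.

The second estimate is standard. On $\mathbb Z_p$, for nonzero $s,t$, Fourier expansion and Cauchy–Schwarz give
$$\bigl|\mathbb E_{y,z}\,g(sy+tz)\alpha(y)\beta(z)\bigr|=\Bigl|\sum_\xi\hat g(\xi)\hat\alpha(-s\xi)\hat\beta(-t\xi)\Bigr|\le\|\hat g\|_\infty\|\alpha\|\|\beta\|.\tag{3}$$
Consequently, if $\{i,j,k,l\}=\{0,1,2,3\}$ and $f_i$ is a character, then
$$|\Lambda(f_0,f_1,f_2,f_3)|\le\|\hat f_j\|_\infty\|f_k\|\|f_l\|.\tag{4}$$
Indeed, write $x_i$ and $x_j$ in terms of $x_k,x_l$, and absorb the character into $f_k$ and $f_l$.

## 5. Proof of Proposition 2

Call a kernel *uniform* if it is a sum of at most two products $g\otimes h$ of uniform functions. The next lemma gains a factor $\sqrt2$ from the fact that the singular values of a real antisymmetric matrix come in pairs.

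**Lemma 5.** *Let $v$ be a uniform kernel and $g$ a uniform function, with $|Q(v,g\otimes g)|$ bounded away from zero. Then there is a uniform antisymmetric kernel $w$ with $\|w\|=1$ and*
$$|Q(v,g\otimes g)|\le\tfrac1{\sqrt2}\|g\|^2\,|Q(v,w)|+o(1).$$

*Proof.* Put $K(y,z)=v\bigl(\frac{3y-z}2,\frac{y+z}2\bigr)$, so that $Q(v,w)=\langle K,w\rangle$ for every $w$. Regard $K$ as the operator $(K\phi)(y)=\mathbb E_zK(y,z)\phi(z)$. Let $S=(K+K^T)/2$ and $N=(K-K^T)/2$, and put $\lambda=\|N\|_{\rm op}$. We claim that
$$\|S\|_{\rm op}\le\lambda+o(1).\tag{5}$$

Fix a positive multiple $n$ of $4$. On expanding, $\operatorname{tr}S^n-\operatorname{tr}N^n$ is a combination of traces of words of length $n$ in $K,K^T$ that contain an odd number $j$ of letters $K^T$. Each such trace is a sum of at most $2^n$ averages
$$\mathbb E_{y\in\mathbb Z_p^n}\prod_{i=1}^n g_i(\ell_i(y))\,h_i\Bigl(\frac{y_i+y_{i+1}}2\Bigr).\tag{6}$$
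Here $y_{n+1}=y_1$, the functions $g_i,h_i$ are uniform, and $\ell_i(y)$ is $(3y_i-y_{i+1})/2$ for a letter $K$ and $(3y_{i+1}-y_i)/2$ for a letter $K^T$.

If all $\ell_i(y)$ vanish, going round the cycle gives $y_1=3^{n-2j}y_1$. Since $n\ne2j$, this forces $y=0$ when $p$ is large. So the $\ell_i$ are linearly independent, and some vector $u$ has $\ell_1(u)=1$ and $\ell_i(u)=0$ for $i>1$. The alternating vector $u'=(1,-1,\dots,1,-1)$ has $\ell_1(u')=\pm2$, and all its midpoints are zero.

Replace $y$ in (6) by $y+ru+r'u'$ and average first over $r,r'$. Apart from $g_1(\ell_1(y)+r\pm2r')$, every factor depends on only one of $r,r'$. By (3), the average (6) is $o(1)$.

The squared singular values of $N$ sum to at most $\|v\|^2$, so
$$\|S\|_{\rm op}^n\le\operatorname{tr}S^n=\operatorname{tr}N^n+o(1)\le\lambda^{n-2}\|v\|^2+o(1).$$
Since $\lambda\le\|v\|=O(1)$ and $n$ can be arbitrarily large, (5) follows.

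Thus $|Q(v,g\otimes g)|=|\langle g,Sg\rangle|\le\lambda\|g\|^2+o(1)$. In particular, $\lambda$ is bounded away from zero. As $N$ is real and antisymmetric, there are real orthonormal $\phi,\psi$ with $N\psi=\lambda\phi$ and $N\phi=-\lambda\psi$. Set
$$w=(\phi\otimes\psi-\psi\otimes\phi)/\sqrt2.$$
Then $\|w\|=1$ and $Q(v,w)=\langle N,w\rangle=\sqrt2\lambda$, which gives the required inequality.

Finally, $\phi=N\psi/\lambda$ is bounded because the kernel of $N$ is bounded. For every character $\chi$, (4) gives
$$2\lambda\,\mathbb E\,\phi\chi=Q(v,\chi\otimes\psi)-Q(v,\psi\otimes\chi)=o(1),$$
uniformly in $\chi$. So $\phi$ is uniform, and likewise $\psi$. ∎

To prove Proposition 2, we may pass to a subsequence on which $|\Lambda(g)|$ is bounded away from zero. Apply Lemma 5 to $v=g\otimes g$ to obtain $w$. Since $|Q(g\otimes g,w)|=|Q(w,g\otimes g)|$, we may apply it again to $v=w$ to obtain $w'$. Then
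$$|\Lambda(g)|\le\tfrac12\|g\|^4\,|Q(w,w')|+o(1).$$
By (3), $\tau(w)=o(1)$. So (2) gives $|Q(w,w')|\le1/\sqrt2+o(1)$. ∎

## 6. Proof of Proposition 3

We sort the frequencies of $F$ by the power of $2$ dividing them. Let $P_k$ average over translations by multiples of $2^{-k}$. Equivalently, $P_k$ keeps the frequencies divisible by $2^k$. For $k\ge0$ put
$$F_k=P_kF,\qquad D_k=F_k-F_{k+1},\qquad U_k=\sum_\xi|\hat D_k(\xi)|^4,\qquad U=\sum_kU_k=\sum_{\xi\ne0}|\hat F(\xi)|^4.$$
Then $F_0=F$, and $F_k=\mu$ for large $k$. We repeatedly use the following fact:
$$\text{translation by }2^{-k-1}\text{ fixes }F_{k+1}\text{ and negates }D_k.\tag{7}$$

For a given $k$, write $D=D_k$ and $G=F_{k+1}$, and let a prime denote translation by $2^{-k-2}$. Thus $D''=-D$ and $G''=G$. Define symmetric kernels
$$a_k=\tfrac12(D\otimes D+D'\otimes D'),\qquad b_k=\tfrac12(D\otimes D-D'\otimes D'),\qquad c_k=D\otimes G+G\otimes D.$$
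Since $G=F_{k+2}+D_{k+1}$ and $G'=F_{k+2}-D_{k+1}$, we also have $c_{k+1}=\frac12(G\otimes G-G'\otimes G')$.

### Step 1: an exact expansion

Expand $\Lambda(F_k)=\Lambda(G+D)$. By (7), shifting $x$ or $d$ by $2^{-k-1}$ negates a term unless the set of positions occupied by $D$ is $\varnothing$, $\{0,2\}$, $\{1,3\}$ or $\{0,1,2,3\}$. Hence
$$\Lambda(F_k)-\Lambda(F_{k+1})=Q(D\otimes D,D\otimes D)+2Q(D\otimes D,G\otimes G).$$
Shifting $d$ by $2^{-k-2}$ gives
$$Q(D\otimes D,D\otimes D)=Q(D\otimes D,D'\otimes D'),\qquad Q(D\otimes D,G\otimes G)=-Q(D\otimes D,G'\otimes G').$$
Shifting $x$ by $2^{-k-2}$ puts a prime on all four functions. So the four terms in the expansion of $Q(a_k,a_k)$ are equal, as are the four terms of $Q(b_k,c_{k+1})$. Summing over $k$,
$$\Lambda(F)=\mu^4+\sum_k\bigl(Q(a_k,a_k)+2Q(b_k,c_{k+1})\bigr).\tag{8}$$

Since $\langle D,D'\rangle=\langle D',D''\rangle=-\langle D,D'\rangle$, the functions $D$ and $D'$ are orthogonal. Therefore $\|a_k\|^2=\|b_k\|^2=\frac12\|D\|^4$. Also $\|c_{k+1}\|^2=\frac12(\|G\|^4-\langle G,G'\rangle^2)\le\frac12\|G\|^4$. Using $\|F_k\|^2=\|D\|^2+\|G\|^2$, we get
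$$\sum_k\bigl(\|a_k\|^2+2\|b_k\|\|c_{k+1}\|\bigr)\le\tfrac12\sum_k\bigl(\|F_k\|^4-\|F_{k+1}\|^4\bigr)\le\tfrac12\|F\|^4.\tag{9}$$

### Step 2: applying the reflection estimate

Write $a=a_k$, $b=b_k$ and $c=c_{k+1}$. Let
$$Z=a(x_1,x_3)+\tfrac12\bigl(a(x_0,x_2)+a(x_2,x_4)\bigr).$$
For fixed $d$ we have $\mathbb E_xZ=2\,\mathbb E_xD(x)D(x+2d)$, so $\mathbb EZ^2\ge4U_k$ by Cauchy–Schwarz and Parseval. By (2), $\mathbb EZ^2=\frac32\|a\|^2+2Q(a,a)+\frac12\tau(a)$. Hence
$$Q(a,a)\ge2U_k-\tfrac34\|a\|^2-\tfrac14\tau(a).$$

Suppose $b,c\neq0$. Then (2) and the inequality $\sqrt t\le(1+t)/2$ give
$$|Q(b,c)|\le\|b\|\|c\|\Bigl(\frac34+\frac{\tau(b)}{4\|b\|^2}\Bigr),$$
and the same with $b,c$ exchanged. Average these two bounds with weights proportional to $\|b\|^2$ and $\|c\|^2$. Since $2\|b\|\|c\|\le\|b\|^2+\|c\|^2$, we obtain
$$2|Q(b,c)|\le\tfrac32\|b\|\|c\|+\tfrac14\bigl(\tau(b)^++\tau(c)^+\bigr).$$
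This also holds if $b$ or $c$ is zero. Now (8) and (9) give
$$\Lambda(F)\ge-\tfrac38\|F\|^4+2U-\tfrac14T,\qquad T=\sum_k\bigl(\tau(a_k)^++\tau(b_k)^++\tau(c_k)^+\bigr).\tag{10}$$

### Step 3: bounding $T$

Each $\tau$ counts three-term progressions, so it is controlled by Fourier coefficients. Put
$$[u,v,w]=\mathbb E\,u(x_0)v(x_2)w(x_4)=\sum_\xi\hat u(\xi)\hat v(-2\xi)\hat w(\xi).$$

The numbers $\tau(a_k)$ and $\tau(b_k)$ are $\frac12\bigl([D,D^2,D]\pm[D,DD',D']\bigr)$. By Cauchy–Schwarz, each bracket has absolute value at most $\sqrt{U_k}\,\|D^2\|$. So
$$|\tau(a_k)|+|\tau(b_k)|\le\sqrt{U_k}\,\|D_k^2\|.\tag{11}$$

Since $D$ and $G$ have no common frequency, $\tau(c_k)=[D,G^2,D]+[G,D^2,G]$. The first bracket sees only the frequencies of $G^2$ that are odd multiples of $2^{k+1}$, and these make up $2D_{k+1}F_{k+2}$. The second bracket equals $[F,V_k,F]$, where $V_k=P_{k+2}(D_k^2)\ge0$. Thus
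$$\bigl|\tau(c_k)-[F,V_k,F]\bigr|\le2\sqrt{U_k}\,\|D_{k+1}F_{k+2}\|.\tag{12}$$

By (7), $\mathbb EF_k^4-\mathbb EF_{k+1}^4=\|D_k^2\|^2+6\|D_kF_{k+1}\|^2$. These differences sum to at most $1$. By Cauchy–Schwarz, the right sides of (11) and (12), summed over $k$, therefore total at most $\sqrt{(1+\frac46)U}\le1.3\sqrt U$. Hence
$$T\le1.3\sqrt U+[F,V,F],$$
where $V=\sum_{k\in J}V_k$ and $J=\{k:[F,V_k,F]>0\}$.

We bound $V$ by the usual martingale square-function argument, which works for any set $J$. For $j\le k$, translation by $2^{-j-1}$ fixes $V_k$, so (7) gives
$$\mathbb E\,V_kV_j=\mathbb E\,V_kD_j^2=\mathbb E\,V_k(F_j^2-F_{j+1}^2).$$
Summing over $j\le k$ gives at most $\mathbb E\,V_kF^2\le\mathbb EV_k$. Therefore
$$\mathbb EV^2\le2\,\mathbb EV,\qquad\text{and also}\qquad\mathbb EV\le\sum_k\|D_k\|^2\le1.\tag{13}$$
It follows that $\operatorname{Var}V\le2\,\mathbb EV-(\mathbb EV)^2\le1$. Separating the frequency $\xi=0$,
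$$[F,V,F]\le\mu^2\,\mathbb EV+\sqrt{U\operatorname{Var}V}\le\mu^2+\sqrt U.$$

So $T\le\mu^2+2.3\sqrt U$. Substitute this in (10). Completing the square gives $2U-\frac{2.3}4\sqrt U\ge-\frac{2.3^2}{128}$, which proves Proposition 3. ∎

## 7. Proof of Lemma 4

The argument is standard. It combines Fourier regularisation, as in Green [5], with transfer to the circle, as in Candela and Sisask [3].

**A smoothing set.** For $\delta>0$, the set $\Gamma=\{\xi:|\hat f(\xi)|\ge\delta\}$ has at most $\delta^{-2}$ elements. The $m$-fold sumset $R_m$ of $\Gamma\cup\{0\}$ has at most $(m+1)^{|\Gamma|}$ elements. As this growth is polynomial, $|R_{m+1}|\le(1+\varepsilon)|R_m|$ for some $m$ bounded in terms of $\delta$ and $\varepsilon$. Thus $R=R_m$ has size at most some $L(\delta)$, depending only on $\delta$ and $\varepsilon$. Moreover
$$\rho(\xi):=\frac{|R\cap(R+\xi)|}{|R|}\ge1-\varepsilon\qquad\text{for }\xi\in\Gamma,$$
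because $R$ and $R+\xi$ both lie in $R_{m+1}$.

**Splitting.** Put $\delta_0=\varepsilon$ and $\delta_{j+1}=\varepsilon\delta_j/L(\delta_j)$. By Parseval, for some $j\le\varepsilon^{-2}$ the coefficients with $\delta_{j+1}\le|\hat f(\xi)|<\delta_j$ have squared moduli summing to at most $\varepsilon^2$. Take $\Gamma,R,\rho,L$ for $\delta=\delta_j$, and define real functions $h,g$ by
$$\hat h=\rho\hat f,\qquad g=f-h.$$
Since $0\le\rho\le1$ and $\rho(0)=1$, we have $\mathbb Eh=\mathbb Ef$ and $\|h\|^2+\|g\|^2\le1$. Also $|\hat g|\le\varepsilon$, both on and off $\Gamma$.

Let $f^\sharp$ and $f^\flat$ be the parts of the Fourier series of $f$ with $|\hat f|\ge\delta_j$ and $|\hat f|<\delta_{j+1}$ respectively. The support of $\rho$ has at most $L^2$ points, so
$$\|f-f^\sharp-f^\flat\|\le\varepsilon,\qquad\|h-f^\sharp\|^2\le2\varepsilon^2+L^2\delta_{j+1}^2\le3\varepsilon^2,\qquad\|g-f^\flat\|\le3\varepsilon.$$
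In each mixed term of $\Lambda(f^\sharp+f^\flat)$, expand one copy of $f^\sharp$ into characters. By (4), the term has absolute value at most $\delta_{j+1}\sum_\Gamma|\hat f|\le\delta_{j+1}/\delta_j\le\varepsilon$. Also $|\Lambda(f_0,\dots,f_3)|\le\prod\|f_i\|$, by Cauchy–Schwarz and pairwise independence. Together these give
$$\Lambda(f)=\Lambda(h)+\Lambda(g)+O(\varepsilon).$$

**Transfer.** Suppose $p>12^L$. By Dirichlet's pigeonhole argument, some dilate $tR$ with $t\ne0$ has integer representatives in $(-p/12,p/12)$. Replacing $f(x),h(x),g(x)$ by $f(tx),h(tx),g(tx)$, we may assume that $R$ itself lies in this interval. Put
$$\kappa(\theta)=\frac1{|R|}\Bigl|\sum_{\xi\in R}e(\xi\theta)\Bigr|^2,\qquad F(\theta)=\mathbb E_{y\in\mathbb Z_p}f(y)\,\kappa(\theta-y/p).$$
Both have degree less than $p/6$, and $F(x/p)=h(x)$. Since $\kappa\ge0$ and $\mathbb E_y\kappa(\theta-y/p)=1$, we get $|F|\le1$, and hence $|g|\le2$.

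The polynomials $F$, $F^2$ and $\prod_{i=0}^3F(x+id)$ have degree less than $p$ in each variable. So their integrals equal their averages over multiples of $1/p$. Thus $F$ and $h$ have the same mean, the same norm and the same value of $\Lambda$. ∎

This completes the proof of the Theorem.

## 8. Two improvements

Neither of these is needed above.

**(a) $m_4(\mathbb Z_n)\le1/9+o(1)$ for all $n\to\infty$.**

We use Lu and Peng's colouring of $\mathbb Z_{11^k}$, in the form given in [1]. Let $\chi$ be the Legendre symbol modulo $11$. Put $h_0=1$, $h_k(x)=\chi(x)$ if $11\nmid x$, and $h_k(11x)=h_{k-1}(x)$. Sort progressions by the 121 classes of $(x,d)$ modulo $11$.

- The class $(0,0)$ contributes $\Lambda(h_{k-1})$.
- The other ten classes with $d\equiv0$ contribute $1$ each.
- Suppose $d\not\equiv0$ and one term is divisible by $11$. Given that term and its position, the other three contribute a fixed sign times $\chi(d)$, which averages to zero.
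- The remaining classes contribute $10\sum_{u=1}^7\chi\bigl(u(u+1)(u+2)(u+3)\bigr)=-50$, since $\chi(1),\dots,\chi(10)$ are $+,-,+,+,+,-,-,-,+,-$.

So $\Lambda(h_k)=(\Lambda(h_{k-1})-40)/121$, which tends to $-1/3$. Proposition 1 now gives $\frac18(1-\frac19)=\frac19$.

**(b) $m_4(\mathbb Z_p)\ge3/40$ for all large primes $p$.**

Consider the sum of all the $\tau(a_k),\tau(b_k),\tau(c_k)$ in Section 6. By (13), $\|\sum_k\pm V_k\|^2\le\|\sum_kV_k\|^2\le2$ for any signs. With (11) and (12), this gives
$$\sum|\tau|\le\mu^2+(1.3+\sqrt2)\sqrt U.$$
Since $[F_k,D_kF_{k+1},F_k]=0$, we also have
$$\tau(a_k)+\tau(b_k)+\tau(c_k)=[F_k,F_k^2,F_k]-[F_{k+1},F_{k+1}^2,F_{k+1}].$$
As $\operatorname{Var}(F^2)\le\frac14$, it follows that $\sum\tau\le[F,F^2,F]\le\mu^2+\frac12\sqrt U$. Hence
$$T=\tfrac12\Bigl(\sum|\tau|+\sum\tau\Bigr)\le\mu^2+1.7\sqrt U.$$
So Proposition 3 holds with $\gamma=1.7^2/128<1/40$. The argument of Section 3 then gives the lower bound $\frac18(1-\frac38-\frac1{40})=\frac3{40}$.
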